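# A short proof of the Clark–Katzourakis theorem on second order vectorial ∞-eigenvalue problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clark and Katzourakis minimised $\|f(D^2v)\|_\infty$ subject to $\|g(v,Dv)\|_\infty=1$, under clamped or hinged boundary conditions. They obtained a minimiser as a limit of $L^p$ minimisers, derived a system with measure coefficients, and bounded the eigenvalue. We give a short, self-contained proof of their whole theorem. One scaling inequality yields the Lagrange multipliers, their size, and the comparison between the $L^p$ and $L^\infty$ problems. One compactness lemma yields all the minimisers. The proof omits two of the original hypotheses and improves both eigenvalue bounds.

## 1. The theorem

Let $n\ge2$ and $N\ge1$. Let $\Omega\subset\mathbb R^n$ be a bounded open set with Lipschitz boundary, diameter $d$ and inradius $r$, so that $r\le d/2$. Let $S=\mathbb R^{N\times n^2}_s$ be the space of Hessians of $\mathbb R^N$-valued maps. All tensor norms are Euclidean.

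We write $Jv=(v,Dv)$, and $\langle h\rangle$ for the mean of $h$ over $\Omega$. The norms $\|h\|_p=\langle|h|^p\rangle^{1/p}$ increase to $\|h\|_\infty$ as $p\to\infty$.

Let $f\in C^1(S)$ and $g=g(\eta,P)\in C^1(\mathbb R^N\times\mathbb R^{N\times n})$. We assume the following, with $\alpha>1$ and $C_1,\dots,C_8>0$.

- **(H1)** $f$ is 2-quasiconvex: $f(X)\le\langle f(X+D^2\phi)\rangle$ for all $X\in S$ and $\phi\in W^{2,\infty}_0(\Omega;\mathbb R^N)$.
- **(H2)** $C_4|X|^\alpha-C_3\le f(X)\le C_5|X|^\alpha+C_6$ for all $X\in S$.
- **(H3)** For all $X\ne0$ and $z=(\eta,P)\neq0$,
$$0<C_1f(X)\le\partial f(X):X\le C_2f(X),\qquad 0<C_7g(z)\le\partial g(z)\cdot z\le C_8g(z).$$

Put $p_0=\max\{1,n/\alpha\}$. For $p\in(p_0,\infty]$, let $V_p$ consist of the maps $v\in W^{2,\alpha p}(\Omega;\mathbb R^N)\subset C^1(\overline\Omega;\mathbb R^N)$ satisfying a fixed one of the boundary conditions
$$v=0\ \text{ on }\partial\Omega\quad\text{(hinged)},\qquad\qquad Jv=0\ \text{ on }\partial\Omega\quad\text{(clamped)}.$$
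These are the spaces $W^{2,\alpha p}\cap W_0^{1,\alpha p}$ and $W_0^{2,\alpha p}$ of [CK]. Define
$$F_p(v)=\|f(D^2v)\|_p,\qquad G_p(v)=\|g(Jv)\|_p,\qquad L_p=\inf\{F_p(v):v\in V_p,\ G_p(v)=1\}.$$
A *$p$-minimiser* is a map attaining this infimum.

By (7) below, the set $\{g\le1\}$ is compact, star-shaped about $0$, and the closure of its interior. Let $R$, $g_\eta$ and $g_P$ be the maxima over it of $|\eta|$, $|\partial_\eta g|$ and $|\partial_Pg|$.

Finally, let $C_\Omega$ be the $L^\infty$ Poincaré constant in the clamped case, and the $L^\infty$ Poincaré–Wirtinger constant in the hinged case. Since $\langle Dv\rangle=0$, in both cases $\|Dv\|_\infty\le C_\Omega\|D^2v\|_\infty$ on $V_\infty$.

**Theorem.** *Assume (H1)–(H3).*

**(A)** *There is an $\infty$-minimiser $u_\infty$, and $\Lambda_\infty:=F_\infty(u_\infty)>0$.*

**(B)** *There are Radon measures $M_\infty\in\mathcal M(\overline\Omega;S)$ and $\nu_\infty\in\mathcal M(\overline\Omega)$ such that*
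$$\int_{\overline\Omega}D^2\phi:dM_\infty=\Lambda_\infty\int_{\overline\Omega}\partial g(Ju_\infty)\cdot J\phi\,d\nu_\infty\qquad\text{for all }\phi\in C^2(\overline\Omega;\mathbb R^N)\cap V_\infty.\tag{1}$$
*Here $\nu_\infty$ is a probability measure concentrated on $\{g(Ju_\infty)=1\}$. Moreover,*
$$\frac{C_4}{\big(\min\{d,C_\Omega\}\,(rg_\eta+g_P)\big)^\alpha}-C_3\ \le\ \Lambda_\infty\ \le\ C_6+C_5\Big(\frac{4nR}{r^2}\Big)^\alpha.\tag{2}$$

**(C)** *For every $p\in(p_0,\infty)$ there are a $p$-minimiser $u_p$ and a number $\Lambda_p>0$ such that*
$$\big\langle f(D^2u_p)^{p-1}\partial f(D^2u_p):D^2\phi\big\rangle=\Lambda_p^p\,\big\langle g(Ju_p)^{p-1}\partial g(Ju_p)\cdot J\phi\big\rangle\qquad\text{for all }\phi\in V_p.\tag{3}$$
*Define measures on $\Omega$ by*
$$M_p=\Big(\frac{f(D^2u_p)}{\Lambda_p}\Big)^{p-1}\partial f(D^2u_p)\,\frac{dx}{|\Omega|},\qquad \nu_p=g(Ju_p)^{p-1}\,\frac{dx}{|\Omega|}.$$
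*Then $\Lambda_p\to\Lambda_\infty$ as $p\to\infty$. Along some sequence $p_j\to\infty$,*

- *$u_p\to u_\infty$ in $C^1(\overline\Omega;\mathbb R^N)$;*
- *$D^2u_p\rightharpoonup D^2u_\infty$ in $L^q$ for every $q\in(1,\infty)$;*
- *$M_p\overset{*}{\rightharpoonup}M_\infty$ and $\nu_p\overset{*}{\rightharpoonup}\nu_\infty$ as measures on $\overline\Omega$.*

The eigenvalue bounds stated in [CK] are
$$\Lambda_\infty\ge\Big(\frac{C_4}{d^\alpha(C_\Omega g_\eta+g_P)^\alpha}-C_3\Big)^+\tag{4}$$
and, when $\partial\Omega$ is $C^2$,
$$\Lambda_\infty\le C_6+C_5\left[\frac{32(1+R)}{c\,\omega_n}\,(2^{3n}+\kappa^n)\Big\{1+\Big(1+\frac{C}{\varepsilon_0^{n+1}}\Big)\mathcal H^{n-1}(\partial\Omega)+\Sigma\Big\}\right]^\alpha.\tag{5}$$
The quantities in (5) are as follows.

- $c,C>0$ are unspecified universal constants, and $\omega_n$ is the volume of the unit ball.
- $\kappa=\max_i\|\kappa_i\|_{C^0(\partial\Omega)}$, where the $\kappa_i$ are the principal curvatures.
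- $\varepsilon_0$ is the width of an inner collar on which $d_\Omega=\operatorname{dist}(\cdot,\partial\Omega)$ is $C^2$.
- $\Sigma\ge0$ is the sum over $i$ of the suprema on this collar of $|\kappa_i/(1-\kappa_id_\Omega)|$, with $\kappa_i$ evaluated at the nearest boundary point.

Section 5 deduces both (4) and (5) from (2).

## 2. Previous results and what is new

Parts (A)–(C), with the bounds (4) and (5), are due to Clark and Katzourakis [CK, Theorem 1]. Their proof follows the first order work of Katzourakis [K], which generalises the scalar problem of Juutinen, Lindqvist and Manfredi [JLM].

The most recent proof I know is that of Chang and Katzourakis [ChK]. It treats derivatives of any order, with a variant of (4) and without an upper bound. Both proofs run through the same chain of lemmas. They invoke Danskin's theorem, the Lagrange multiplier theorem in Banach spaces, and a semicontinuity theorem for higher order quasiconvex integrals.

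The contribution here is a simpler proof, which invokes none of these three theorems. Its main idea is to replace constrained minimality by an inequality valid on all of $V_p$:
$$F_p(v)\ge L_p\min\{G_p(v)^{C_1/C_8},\,G_p(v)^{C_2/C_7}\}.$$
Competitors then never need to be moved back onto the constraint set.

| Step | In [CK] | Here |
|---|---|---|
| Comparing $L_p$ with $L_\infty$ | Construct normalising factors $t_p$ and prove that they converge | Let $p\to\infty$ in the inequality |
| The multiplier and its size | Multiplier theorem, then separate estimates | Differentiate the inequality |
| Existence for $p<\infty$ and for $p=\infty$ | Two arguments, each quoting a semicontinuity theorem | One lemma, proved directly |
| Upper bound | Boundary collar, curvatures, a mollified indicator function, exterior balls | One polynomial on an inscribed ball |

There are three by-products.

1. The hypotheses of [CK] that $|\partial f|\le C_5f^\beta+C_6$ and that $g$ is coercive need not be assumed.
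2. The upper bound holds on every Lipschitz domain and depends on $\Omega$ only through $r$.
3. The lower bound is justified for both boundary conditions. The argument for (4) in the arXiv version of [CK] applies Poincaré's inequality to $g(Ju_\infty)$, which need not vanish on $\partial\Omega$ in the hinged case.

**Credit for the ingredients.** The comparison (7) is familiar from Orlicz spaces. Lemma 2 is a known estimate; compare [Ma] and, for higher order, [GP]. Lemma 3 uses the classical cut-off argument [Me], localisation at Lebesgue points as in [FM], and a pointwise form of semicontinuity as in [BZ]. The treatment of the measures follows [K, CK]. Inequality (11) appears in [ChK], and inradius bounds for first order problems appear in [JLM, K].

**Tools.** Besides textbook real analysis and weak compactness, we use two Sobolev facts for $p_0<p<\infty$. The embedding $V_p\subset C^1(\overline\Omega;\mathbb R^N)$ is compact, and
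$$\|v\|_{W^{2,\alpha p}}\le C(\alpha p,\Omega)\,\|D^2v\|_{\alpha p}\qquad(v\in V_p).\tag{6}$$
This is Poincaré's inequality for $v$, combined with the Poincaré–Wirtinger inequality for $Dv$, which has mean zero on each of the finitely many components of $\Omega$.

## 3. Three lemmas

Set $a=C_1/C_8$ and $b=C_2/C_7$, so that $0<a\le b$. Let $\theta(s)=\min\{s^a,s^b\}$. This increasing function equals $s^b$ on $[0,1]$ and $s^a$ on $[1,\infty)$.

**Lemma 1 (the scaling inequality).** *For $p\in(p_0,\infty]$ we have $L_p<\infty$ and*
$$F_p(v)\ge L_p\,\theta(G_p(v))\qquad\text{for all }v\in V_p.\tag{$*$}$$

*Proof.* By (H3), $\frac{d}{dt}\log f(tX)\in[C_1/t,\,C_2/t]$ for $X\neq0$, and similarly for $g$. Integrating from $1$ to $t>0$ shows that
$$\frac{f(tX)}{f(X)}\text{ lies between }t^{C_1}\text{ and }t^{C_2},\qquad \frac{g(tz)}{g(z)}\text{ lies between }t^{C_7}\text{ and }t^{C_8}.\tag{7}$$
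In particular $f(0)=0$ and $g(0)=0$.

Let $v\ne0$. By (7), the continuous function $s\mapsto G_p(sv)$ runs from $0$ to $\infty$. Hence $v=tw$ with $t>0$ and $G_p(w)=1$. Thus $L_p\le F_p(w)<\infty$, and (7) gives
$$F_p(v)\ge L_p\min\{t^{C_1},t^{C_2}\}=L_p\,\theta\big(\max\{t^{C_7},t^{C_8}\}\big)\ge L_p\,\theta(G_p(v)).$$
For $v=0$, both sides of $(*)$ vanish. ∎

**Lemma 2.** *There is a constant $K$ such that $|\partial f|\le K(1+f)^{1-1/\alpha}$. In particular, $\Phi:=(1+f)^{1/\alpha}$ is $K$-Lipschitz on $S$.*

*Proof.* We first show that $f$ is convex in each direction $Y=e\otimes\xi\otimes\xi$, where $e\in\mathbb R^N$ and $\xi\in\mathbb R^n\setminus\{0\}$. Given $\tau\in(0,1)$, let $\gamma\in W^{2,\infty}(\mathbb R)$ be 1-periodic, with $\gamma''=1-\tau$ on $(0,\tau)$ and $\gamma''=-\tau$ on $(\tau,1)$. For $\zeta\in C_c^\infty(\Omega;[0,1])$, test (H1) with
$$\phi_k(x)=k^{-2}\zeta(x)\gamma(kx\cdot\xi)\,e,\qquad D^2\phi_k=\zeta\,\gamma''(kx\cdot\xi)\,Y+O(1/k).$$
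Letting $k\to\infty$ (Riemann–Lebesgue) and then $\zeta\uparrow1$ gives
$$f(X)\le\tau f(X+(1-\tau)Y)+(1-\tau)f(X-\tau Y).$$
As $X$, $e$ and $\tau$ are arbitrary, this is the claimed convexity.

Put $\rho=1+|X|$. Convexity, $f\geq0$ and (H2) give
$$\pm\rho\,\partial f(X):Y\le f(X\pm\rho Y)-f(X)\le C_Y\rho^\alpha,$$
with $C_Y$ independent of $X$. Finitely many such $Y$ span $S$, so $|\partial f(X)|\le C'\rho^{\alpha-1}$. Finally, $\rho^\alpha\le C''(1+f(X))$ by (H2). ∎

**Lemma 3 (compactness).** *Suppose that either $p_k\equiv p\in(p_0,\infty)$, or $p_0<p_k\to p=\infty$. Let $v_k\in V_{p_k}$ satisfy $G_{p_k}(v_k)=1$ and $F_{p_k}(v_k)\to\ell<\infty$. Then a subsequence converges in $C^1(\overline\Omega;\mathbb R^N)$, and weakly in $W^{2,\alpha q}$ for every finite $q\in(p_0,p]$, to a map $v\in V_p$ with*
$$G_p(v)=1,\qquad 0<F_p(v)\le\ell.$$

*Proof.* For each such $q$ we have $\limsup F_q(v_k)\le\ell$. By (H2) and (6), a tail of $(v_k)$ is bounded in $W^{2,\alpha q}$. Fix one $q$ and pass to a subsequence such that
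$$v_k\to v\text{ in }C^1,\qquad v_k\rightharpoonup v\text{ in }W^{2,\alpha q},\qquad f(D^2v_k)\rightharpoonup h\text{ in }L^q.$$
By boundedness, the same convergences hold for all the other $q$. Hence $\|h\|_q\le\ell$ for all of them, and so $\|h\|_p\le\ell$.

The limit $v$ satisfies the boundary condition. It also satisfies $G_p(v)=1$, because
$$|G_{p_k}(v)-1|\le\|g(Jv)-g(Jv_k)\|_\infty\to0.$$
Thus $v\neq0$, so $F_p(v)>0$ by (6) and (H3). It remains to prove that
$$f(D^2v)\le h\quad\text{a.e.}\tag{8}$$
This gives $F_p(v)\le\ell$. When $p=\infty$, it also gives $v\in W^{2,\infty}$, by (H2).

Let $X\in S$, let $B\subset\Omega$ be a ball, and write $[\psi]=\big(|B|^{-1}\int_B|\psi|^\alpha\big)^{1/\alpha}$. For $\phi\in C_c^\infty(B;\mathbb R^N)$, cancelling the contribution of $\Omega\setminus B$ in (H1) gives
$$\Phi(X)\le[\Phi(X+D^2\phi)].$$
Since $\Phi$ is Lipschitz, this extends by density to $\phi\in W_0^{2,\alpha}(B;\mathbb R^N)$.

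Take $\phi=\zeta w_k$, where $w_k=v_k-v$ and $\zeta\in C_c^\infty(B;[0,1])$. Since $w_k\to0$ in $C^1$,
$$X+D^2\phi=D^2v_k+(X-D^2v)-(1-\zeta)D^2w_k+o(1),$$
uniformly on $B$ as $k\to\infty$. The triangle inequality gives
$$\Phi(X)\le[\Phi(D^2v_k)]+K[X-D^2v]+K[(1-\zeta)D^2w_k]+o(1).$$
The sequence $D^2w_k$ is bounded in $L^{\alpha q}$ with $q>1$. So, by Hölder's inequality, the third term tends to zero as $\zeta\uparrow1$, uniformly in $k$. Letting $k\to\infty$ and then $\zeta\uparrow1$, we obtain
$$\Phi(X)\le\Big(1+\frac1{|B|}\int_Bh\Big)^{1/\alpha}+K[X-D^2v].$$

Almost every $x\in\Omega$ is a Lebesgue point of $h$ and an $L^\alpha$-Lebesgue point of $D^2v$. For such $x$, take $X=D^2v(x)$ and let $B$ be centred at $x$ with radius tending to zero. This proves (8). ∎

## 4. Proof of (A), (C) and equation (1)

**Step 1: minimisers.** For $p_0<p<\infty$, apply Lemma 3 to a minimising sequence. This gives a $p$-minimiser $u_p$ and shows that $L_p>0$.

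If $v\in V_\infty$ and $G_\infty(v)=1$, then $(*)$ gives
$$L_p\le \frac{F_p(v)}{\theta(G_p(v))}\longrightarrow F_\infty(v)\qquad(p\to\infty).$$
Hence $\limsup L_p\le L_\infty$.

Choose $p_j\to\infty$ with $L_{p_j}\to\liminf L_p$, and apply Lemma 3 to $(u_{p_j})$. A subsequence converges, in the senses required in (C), to some $u_\infty\in V_\infty$ with $G_\infty(u_\infty)=1$ and $F_\infty(u_\infty)>0$. Moreover,
$$L_\infty\le F_\infty(u_\infty)\le\liminf_{p\to\infty}L_p\le\limsup_{p\to\infty}L_p\le L_\infty.$$
This proves (A) and shows that $L_p\to\Lambda_\infty$.

**Step 2: multipliers.** Fix $p\in(p_0,\infty)$. Let $\mathcal A(\phi)$ and $\mathcal B(\phi)$ be the means on the left and right of (3). For $\phi\in V_p$ and $s\to0$,
$$F_p(u_p+s\phi)^p=L_p^p+ps\,\mathcal A(\phi)+o(s),\qquad G_p(u_p+s\phi)^p=1+ps\,\mathcal B(\phi)+o(s).$$
Both expansions follow by dominated convergence. For $|s|\le1$, Lemma 2 and (H2) bound the $s$-derivative of the first integrand by a multiple of $(1+|D^2u_p|+|D^2\phi|)^{\alpha p}\in L^1$. The $s$-derivative of the second integrand is bounded.

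Insert these expansions into the $p$-th power of $(*)$ and let $s\downarrow0$. This gives
$$\mathcal A(\phi)\ge L_p^p\min\{a\,\mathcal B(\phi),\,b\,\mathcal B(\phi)\}.\tag{9}$$
Applying (9) to $\pm\phi$ shows that the linear functional $\mathcal A$ vanishes on $\ker\mathcal B$. So $\mathcal A=\lambda\mathcal B$ for some $\lambda\in\mathbb R$.

By (H3), $\mathcal B(u_p)\ge C_7>0$. Taking $\phi=\pm u_p$ in (9) therefore gives
$$aL_p^p\le\lambda\le bL_p^p.\tag{10}$$
Thus (3) holds with $\Lambda_p=\lambda^{1/p}>0$. By (10) and Step 1, $\Lambda_p\to\Lambda_\infty$.

**Step 3: measures.** Hölder's inequality, the bound $|\partial f|\le K(1+f)$ and (10) give
$$\nu_p(\overline\Omega)\le1,\qquad |M_p|(\overline\Omega)\le K\,\frac{L_p^{p-1}+L_p^p}{\Lambda_p^{p-1}}\le K a^{-1+1/p}(1+L_p).$$
So $M_{p_j}$ and $\nu_{p_j}$ have weak* limits $M_\infty$ and $\nu_\infty\geq0$ along a further subsequence.

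Dividing (3) by $\Lambda_p^{p-1}$ gives
$$\int D^2\phi:dM_p=\Lambda_p\int\partial g(Ju_p)\cdot J\phi\,d\nu_p.$$
For $\phi\in C^2(\overline\Omega;\mathbb R^N)\cap V_\infty$ we may pass to the limit, because $Ju_{p_j}\to Ju_\infty$ uniformly. This proves (1) and completes (C).

The identity $\int g(Ju_p)\,d\nu_p=1$ passes to the limit in the same way. Since $g(Ju_\infty)\le1$ and $\nu_\infty(\overline\Omega)\le1$, it follows that $\nu_\infty$ is a probability measure concentrated on $\{g(Ju_\infty)=1\}$. ∎

## 5. The eigenvalue bounds

### The upper bound in (2)

Choose a ball $B_r(x_0)\subset\Omega$ and a unit vector $e\in\mathbb R^N$. Put
$$v(x)=R\,\big((1-|y|^2)^+\big)^2e,\qquad y=\frac{x-x_0}{r}.$$
Then $v\in V_\infty$ for either boundary condition. On the ball,
$$|D^2v|=\frac R{r^2}\,\big|8\,y\otimes y-4(1-|y|^2)I\big|\le\frac R{r^2}\max\{8,4\sqrt n\}\le\frac{4nR}{r^2}.$$
By the definition of $R$, we have $g(te,0)>1$ for $t>R$. Hence $G_\infty(v)\ge g(Jv(x_0))=g(Re,0)\ge1$. Now $(*)$ and (H2) give
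$$\Lambda_\infty\le F_\infty(v)\le C_6+C_5(4nR/r^2)^\alpha.$$

### The lower bound in (2)

Write $u=u_\infty$ and $H=\|D^2u\|_\infty$. At a point $x$ where $g(Ju(x))=1$, the segment from $0$ to $Ju(x)$ lies in $\{g\le1\}$. The mean value theorem gives
$$1\le g_\eta\|u\|_\infty+g_P\|Du\|_\infty.\tag{11}$$

Each point of $\Omega$ is joined inside $\Omega$ to a nearest boundary point by a segment of length at most $r$. Also, $Du$ is $H$-Lipschitz along segments in $\Omega$. Therefore
$$\|u\|_\infty\le r\|Du\|_\infty,\qquad \|Du\|_\infty\le rH+\max_{\partial\Omega}|Du|.\tag{12}$$

We claim that $|Du|\le dH/2$ on $\partial\Omega$. Only the hinged case needs proof. Let $x\in\Omega$ and $|\xi|=1$, and consider the maximal open segment in $\Omega$ through $x$ in the direction $\xi$. Its length is at most $d$. Since $u$ vanishes at both ends, $Du\,\xi$ has mean zero on it, so $|Du(x)\xi|\le dH/2$. By continuity, the operator norm of $Du$ is at most $dH/2$ on $\overline\Omega$.

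Since $u=0$ on $\partial\Omega$, the matrix $Du$ annihilates the tangent hyperplane of $\partial\Omega$ wherever one exists. Such points are dense in $\partial\Omega$ by Rademacher's theorem. By continuity, $Du$ has rank at most one on all of $\partial\Omega$. For such matrices the operator and Euclidean norms agree, and the claim follows.

As $r\le d/2$, (12) now gives $\|Du\|_\infty\le dH$. We also have $\|Du\|_\infty\le C_\Omega H$. So (11) and (12) yield
$$1\le(rg_\eta+g_P)\min\{d,C_\Omega\}\,H.$$
Since $\Lambda_\infty\ge C_4H^\alpha-C_3$ by (H2), this proves the lower bound and completes the proof of the Theorem. ∎

### Recovering the original bounds

The bound (4) follows from (2), from $\Lambda_\infty>0$, and from
$$\min\{d,C_\Omega\}\,(rg_\eta+g_P)\le d\,(C_\Omega g_\eta+g_P).$$

For (5) we use two facts about the inscribed ball $B_r(x_0)$.

- The function $d_\Omega$ has a maximum at $x_0$ and decreases at unit rate towards a nearest boundary point. So it is not differentiable at $x_0$, and hence $\varepsilon_0\le r$.
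- The nearest-point projection onto $\overline{B_r(x_0)}$ is 1-Lipschitz and maps $\partial\Omega$ onto $\partial B_r(x_0)$. Hence $\mathcal H^{n-1}(\partial\Omega)\ge n\omega_nr^{n-1}$.

Together they give
$$\frac{4nR}{r^2}\le\frac{4R}{\omega_n}\cdot\frac{\mathcal H^{n-1}(\partial\Omega)}{\varepsilon_0^{n+1}}.$$
The right side is at most the square bracket in (5) whenever $c\le2^{3n+3}C$. In particular, (5) holds with $c=C=1$. This recovers every assertion of [CK, Theorem 1].
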